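\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\NULL}{\ensuremath{\mathtt{NULL}}}
\newcommand{\enq}{\mathtt{enq}}
\newcommand{\deq}{\mathtt{deq}}
\newcommand{\Match}{\mathit{Match}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\core}{\mathit{core}}
\newcommand{\VFresh}{\textsf{VFresh}}
\newcommand{\VRepet}{\textsf{VRepet}}
\newcommand{\VOrd}{\textsf{VOrd}}
\newcommand{\VWit}{\textsf{VWit}}

\title{Aspect-Oriented Linearizability by Shortest Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Henzinger, Sezgin and Vafeiadis characterized the linearizable
histories of a concurrent queue by a few conditions that can be checked
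separately. The conditions are easy to state, but the proof that they suffice
is long. It takes the history apart one piece at a time and then reassembles a
linearization, as do later proofs of similar results.

We give a direct proof of the full characterization. Each element independently
picks a shortest interval of time to spend in the queue, subject to one
constraint read off the history. A few lines show that these intervals cannot
nest, and sorting their endpoints yields the linearization. Dequeues that find
the queue empty are treated as intervals of length zero.
\end{abstract}

\section{Introduction}

A concurrent queue is \emph{linearizable}~\cite{HW90} if the calls in each of its
executions can be arranged into a run of a sequential queue, without reordering
calls that do not overlap. Exhibiting such an arrangement for a given algorithm
can be hard. Chakraborty, Henzinger, Sezgin and Vafeiadis~\cite{CHSV15},
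extending~\cite{HSV13}, showed that it is enough to exclude four kinds of error:
\begin{enumerate}
\item returning a value that has not been supplied;
\item returning one element twice;
\item letting an element overtake an older one; and
\item reporting emptiness although the queue is occupied throughout the call.
\end{enumerate}
Their main theorem states that a history is linearizable exactly when some
completion of it has a \emph{linearization witness}, a suitable mapping from
dequeues to enqueues. The characterization by four errors is derived from it.

The proof in~\cite{CHSV15} begins with eight lemmas on sequential behaviors. It
then defines a relation on enqueues and proves it acyclic, by an argument that
includes a sixteen-way case split. Finally, it removes a carefully chosen event,
shows that the witness survives, and proceeds by induction. Later
treatments~\cite{BEEH15,AGJKM25,LM25} remove whole values instead of single
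events. They still have to show that something can be removed and that it can be
put back.

\subsection*{A Small History}

Consider the following ten actions, where the subscripts $i$ and $r$ mark
invocations and responses, and each action is labelled with the value of its call:
\begin{multline*}
\enq_i(y)\cdot\enq_i(x)\cdot\enq_r(x)\cdot\deq_i(y)\cdot\deq_r(y)\cdot\enq_r(y)\\
{}\cdot\deq_i(\NULL)\cdot\deq_i(x)\cdot\deq_r(\NULL)\cdot\deq_r(x).
\end{multline*}
Measure time by the number of actions performed. The calls are then pending at
these instants:
\[
\begin{array}{ccccc}
\enq(y)&\enq(x)&\deq(y)&\deq(\NULL)&\deq(x)\\ \hline
{[1,5]}&{[2,2]}&{[4,4]}&{[7,8]}&{[8,9]}
\end{array}
\]
The element $x$ has to be in the queue throughout $[3,7]$, which we call its
\emph{core}. So $y$ cannot spend $[3,4]$ or $[4,4]$ in the queue, as it would
overtake $x$. For the same reason, the empty dequeue cannot use $[7,7]$. The
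shortest options that remain are $[2,4]$ for $y$, $[2,8]$ for $x$, and $[8,8]$
for the empty dequeue. Sorting the endpoints, with ties resolved in the order
just listed, gives the legal behavior
\[
\enq(y)\cdot\enq(x)\cdot\deq(y)\cdot\deq(x)\cdot\deq(\NULL).
\]

\subsection*{Our Contribution}

We show that this recipe always works. The conditions of~\cite{CHSV15} say
precisely that every element and every empty dequeue has \emph{some} interval
available that lies within no core. The difficulty is to make the choices
compatible with each other. Our observation (Lemma~\ref{lem:shortest}) is that
\emph{shortest} choices are compatible automatically. As a result, the proof
needs no acyclicity argument and no induction over subhistories.

We obtain the main theorem of~\cite{CHSV15} in both directions, allowing repeated
values, empty dequeues, elements that are never removed, and pending calls. We
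also derive its consequences for complete histories and for implementations. No
outside result is used.

\subsection*{Paper Outline}

Section~\ref{sec:back} fixes notation. Section~\ref{sec:stays} characterizes
linearizability by intervals and contains the new argument.
Section~\ref{sec:cond} checks that the conditions of~\cite{CHSV15} express the
same thing. Section~\ref{sec:related} compares the proof with earlier ones, and
Section~\ref{sec:concl} sums up.

\section{Technical Background}\label{sec:back}

We work in the model of~\cite{CHSV15}.

\subsection*{Behaviors}

An \emph{event} is a uniquely identified call $\enq(x)$, $\deq(x)$ or
$\deq(\NULL)$, where $x$ ranges over a set of values not containing \NULL. Events
of the last kind are \emph{empty dequeues}. A \emph{behavior} is a finite
sequence of distinct events. It is \emph{legal} if it can be executed on an
initially empty queue: $\enq(x)$ appends $x$, $\deq(x)$ requires $x$ at the head
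and removes it, and $\deq(\NULL)$ requires the queue to be empty. Every prefix of
a legal behavior is legal.

\subsection*{Histories and Linearizability}

A \emph{history} $c$ is a finite sequence of distinct invocation and response
actions, in which each response comes after the invocation of the same event. An
event that has been invoked but has no response is \emph{pending}, and $c$ is
\emph{complete} if nothing is pending. A \emph{completion} of $c$ is obtained by
appending responses for some pending events and deleting the others. We say that
$a$ \emph{precedes} $a'$, written $a\prec a'$, if $a$ responds before $a'$ is
invoked.

\begin{defi}[Linearizability~\cite{HW90}]
A \emph{linearization} of a complete history is an ordering of its events that
extends $\prec$. A history is \emph{linearizable} if one of its completions has a
legal linearization. A set of histories is linearizable if all its members are.
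\end{defi}

Let $c$ be complete, with $N$ actions. By an \emph{interval} we mean a nonempty
set $[s,t]$ of consecutive integers. The \emph{window} $[a^-,a^+]$ of an event
$a$ consists of those $t$ for which $a$ is pending in the prefix of $c$ of length
$t$. Thus $a$ is invoked at position $a^-$ and responds at position $a^++1$. All
windows lie in $[1,N-1]$, and since no two actions share a position,
\[
a\prec a' \iff a^+<a'^-.
\]

\section{Interval Characterization of Linearizable Histories}\label{sec:stays}

Throughout this section, $c$ is a complete history with $N$ actions.

\begin{defi}[Safe Mapping~\cite{CHSV15}]
A mapping $\Match$ on the dequeues of $c$ is \emph{safe} if it sends every empty
dequeue to $\bot$, sends every other dequeue to an enqueue of $c$ with the same
value, and sends no two dequeues to the same enqueue.
\end{defi}

Fix a safe mapping, and write $\bar e$ for the dequeue mapped to the enqueue $e$.
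If there is none, let $\bar e$ be a new \emph{phantom} dequeue with the value of
$e$ and the window $[N,N]$. The \emph{pairs} are $(e,\bar e)$ for each enqueue
$e$, and $(z,z)$ for each empty dequeue $z$. Every event belongs to exactly one
pair.

\begin{defi}[Stays and Cores]
A \emph{stay} of a pair $(a,d)$ is an interval $[s,t]$ such that $s$ is in the
window of $a$, $t$ is in the window of $d$, and $s=t$ if $a=d$. The \emph{core}
of an enqueue $e$ is the possibly empty set
\[
\core(e)=\{u\mid e^+<u<\bar e^{\,-}\}.
\]
An interval is \emph{free} if no single core contains it. We say that $[s',t']$
is \emph{nested} in $[s,t]$ if $s<s'\le t'<t$.
\end{defi}

Note that an interval containing a free interval is itself free. The next lemma
is the key step.

\begin{lem}\label{lem:shortest}
If $[s,t]$ is shortest among the free stays of a pair, then no free interval is
nested in $[s,t]$.
\end{lem}

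\begin{proof}
Suppose that a free interval $J$ is nested in $[s,t]$. Then $s<t$, so the pair
has the form $(e,\bar e)$. The intervals $[s+1,t]$ and $[s,t-1]$ contain $J$ and
are therefore free. By minimality, neither is a stay of $(e,\bar e)$. This means
that $s=e^+$ and $t=\bar e^{\,-}$. But then $J\subseteq\core(e)$, a contradiction.
\end{proof}

Stays that do not nest are turned into a linearization by sorting.

\begin{lem}\label{lem:sort}
If every pair can be given a stay so that none of these stays is nested in
another, then $c$ is linearizable.
\end{lem}

\begin{proof}
Number the pairs $(a_1,d_1),\dots,(a_n,d_n)$ in the lexicographic order of their
stays $[s_i,t_i]$. Then $s_1\le\dots\le s_n$. Also $t_1\le\dots\le t_n$, because
$i<j$ and $t_j<t_i$ would force $s_i<s_j$, which is a nesting.

Form the list $a_1d_1\cdots a_nd_n$, writing each empty dequeue only once. Stamp
$a_i$ with $s_i$ and $d_i$ with $t_i$. Sort the list by stamp, keeping ties in
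their original order, and call the result $b$. The inequalities above, together
with $s_i\le t_i$, show that in $b$
\begin{quote}
the $a_i$ occur in index order, the $d_i$ occur in index order, and each $a_i$
occurs no later than $d_i$.
\end{quote}

Execute $b$, and suppose that we have reached $d_i$. The dequeues executed so far
are $d_1,\dots,d_{i-1}$, and they have removed exactly the elements with index
below $i$. The queue therefore holds, in index order, the values of those
enqueues $a_j$ with $j\ge i$ that have been executed. If $a_i$ is an enqueue,
then it has been executed, so its value, which is also the value of $d_i$, is at
the head. If $a_i=d_i$ is an empty dequeue, then no $a_j$ with $j\ge i$ has been
executed, so the queue is empty. In both cases $d_i$ can be executed. Hence $b$
is legal.

The phantoms are the events with stamp $N$, so they form a suffix of $b$.
Deleting them leaves a legal ordering of the events of $c$. This ordering extends
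$\prec$, since every stamp lies in the window of its event.
\end{proof}

\begin{thm}\label{thm:stays}
A complete history is linearizable iff it has a safe mapping for which every pair
has a free stay.
\end{thm}

\begin{proof}
($\Leftarrow$) Give every pair a shortest free stay. By
Lemma~\ref{lem:shortest}, none of these is nested in another, so
Lemma~\ref{lem:sort} applies.

($\Rightarrow$) Let $b$ be a legal linearization. Map the $k$th non-empty dequeue
of $b$ to its $k$th enqueue, whose element it removes, and map the empty dequeues
to $\bot$. This mapping is safe. Append the phantoms to $b$ in the order that
drains the queue, so that $b$ remains legal, and put
\[
\lambda(a)=\max\{a'^-\mid a' \text{ occurs no later than } a \text{ in } b\}.
\]
Then $\lambda$ is nondecreasing along $b$. Moreover $a^-\le\lambda(a)\le a^+$,
where the upper bound holds for phantoms because $a^+=N$, and for other events
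because $b$ extends $\prec$. So $[\lambda(a),\lambda(d)]$ is a stay of each pair
$(a,d)$.

If this stay lay in $\core(e)$, we would have $\lambda(e)<\lambda(a)$ and
$\lambda(d)<\lambda(\bar e)$. In $b$, the element of $e$ would then enter before
$a$ and leave after $d$. It would either be overtaken by the element of $a$, or
be present during the empty dequeue $a=d$. Both are impossible in a legal
behavior, so the stay is free.
\end{proof}

\section{Conditions for Queue Linearizability}\label{sec:cond}

\subsection*{Conditions for Arbitrary Histories}

We recall the remaining notions of~\cite[Section~4]{CHSV15}. The two definitions
below concern a complete history $c$ and its actual events, without phantoms.

\begin{defi}[Ordered Mapping]
A safe mapping $\Match$ is \emph{ordered} if, for every non-empty dequeue $d$,
\begin{enumerate}
\item[(O1)] $d\not\prec\Match(d)$; and
\item[(O2)] every enqueue $f\prec\Match(d)$ equals $\Match(d')$ for some dequeue
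$d'$ with $d\not\prec d'$.
\end{enumerate}
\end{defi}

\begin{defi}[Linearization Witness]
Given a safe mapping and an empty dequeue $z$, let $\Bad(c,z)$ be the least set
of enqueues that contains $e$ whenever
\begin{itemize}
\item no dequeue is mapped to $e$, or
\item some member of $\Bad(c,z)\cup\{z\}$ precedes $e$ or precedes the dequeue
mapped to $e$.
\end{itemize}
An ordered mapping is a \emph{linearization witness} if, for every empty dequeue
$z$, no member of $\Bad(c,z)$ precedes $z$.
\end{defi}

In~\cite{CHSV15} the same least set is written as the union of its stages. The
two definitions correspond to our two kinds of pairs.

\begin{lem}\label{lem:ordered}
A safe mapping is ordered iff every pair $(e,\bar e)$ has a free stay.
\end{lem}

\begin{proof}
The pair has a stay iff $e^-\le\bar e^{\,+}$. In that case $[e^-,\bar e^{\,+}]$
is a stay containing all the others. So the pair has a free stay iff
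\[
e^-\le\bar e^{\,+},\qquad\text{and}\qquad
\bar f^{\,-}\le\bar e^{\,+}\ \text{ for every enqueue $f$ with } f^+<e^-.
\]
If $\bar e$ is a phantom, both conditions hold, as $\bar e^{\,+}=N$. Otherwise,
the first says that $\bar e\not\prec e$. The second says that for every
$f\prec e$, the dequeue $\bar f$ is not a phantom and $\bar e\not\prec\bar f$.
These are (O1) and (O2) for $d=\bar e$.
\end{proof}

\begin{lem}\label{lem:bad}
Fix a safe mapping and an empty dequeue $z$. No member of $\Bad(c,z)$ precedes
$z$ iff the pair $(z,z)$ has a free stay.
\end{lem}

\begin{proof}
The set $B=\Bad(c,z)\cup\{z\}$ is generated from $z$ by the rule
\begin{equation}\tag{$*$}\label{eq:rule}
a\in B\ \text{ and }\ a^+<\max(e^-,\bar e^{\,-})\quad\Longrightarrow\quad e\in B.
\end{equation}
The rule covers the unmatched enqueues, since for them $z^+<N=\bar e^{\,-}$.

($\Rightarrow$) Let $t=\min\{a^+\mid a\in B\}$. As $z\in B$ and no member of $B$
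precedes $z$, we have $z^-\le t\le z^+$. Suppose that $t\in\core(e)$. Then
$t<\bar e^{\,-}$ gives $e\in B$, and $e^+<t$ contradicts the choice of $t$. So
$[t,t]$ is a free stay.

($\Leftarrow$) Let $[t,t]$ be a free stay. The inequality $a^+\ge t$ holds for
$a=z$, and it is preserved by~\eqref{eq:rule}. Indeed, the premise then gives
$t<e^-$ or $t<\bar e^{\,-}$. In the first case $e^+\ge t$ is immediate, and in
the second it follows from $t\notin\core(e)$. Hence every $a\in B$ satisfies
$a^+\ge t\ge z^-$, and does not precede $z$.
\end{proof}

We arrive at the main theorem, which is Theorem~4.7 of~\cite{CHSV15}.

\begin{thm}\label{thm:main}
A set of queue histories is linearizable iff each of its members has a completion
that admits a linearization witness.
\end{thm}

\begin{proof}
By definition, a history is linearizable iff one of its completions is. By
Lemmas~\ref{lem:ordered} and~\ref{lem:bad}, the linearization witnesses of a
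complete history are exactly the safe mappings for which every pair has a free
stay. Apply Theorem~\ref{thm:stays}.
\end{proof}

\subsection*{Conditions for Complete Histories}

Let $c$ be a complete history in which no value is enqueued twice. The four
violations of~\cite{CHSV15} are as follows, where $x,y\neq\NULL$.
\begin{description}
\item[(\VFresh)] Some $\deq(x)$ occurs, and either $\enq(x)$ does not occur or
$\deq(x)\prec\enq(x)$.
\item[(\VRepet)] Two distinct dequeues return the same value $x$.
\item[(\VOrd)] We have $\enq(y)\prec\enq(x)$, some $\deq(x)$ occurs, and either
$\deq(y)$ does not occur or $\deq(x)\prec\deq(y)$.
\item[(\VWit)] For some empty dequeue $z$, every prefix of $c$ in which $z$ is
pending contains the response of some $\enq(x)$ but no invocation of $\deq(x)$.
\end{description}

\begin{prop}[{\cite[Proposition~4.8]{CHSV15}}]\label{prop:four}
Such a history is linearizable iff none of the four violations occurs in it.
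\end{prop}

\begin{proof}
If some dequeued value other than \NULL\ is never enqueued or is returned twice,
then \VFresh\ or \VRepet\ occurs. There is then no safe mapping, so $c$ is not
linearizable by Theorem~\ref{thm:stays}.

Otherwise \VRepet\ is absent and there is exactly one safe mapping. For this
mapping, \VFresh\ is the failure of (O1) and \VOrd\ is the failure of (O2). For
$t<N$, we have $t\in\core(e)$ iff the prefix of length $t$ contains the response
of $e$ but not the invocation of $\bar e$. So \VWit\ says that some pair $(z,z)$
has no free stay. Apply Lemma~\ref{lem:ordered} and Theorem~\ref{thm:stays}.
\end{proof}

When values repeat, the convention of~\cite{CHSV15} is to guess which copy each
dequeue returns. Formally, a \emph{tagging} of $c$ replaces the value
$x\ne\NULL$ of each event by some $(x,k)$, so that the enqueued values become
distinct. We call $c$ \emph{violation-free} if some tagging has none of the four
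violations. Erasing tags preserves legality. Conversely, a legal behavior remains
legal when its $k$th enqueue and its $k$th non-empty dequeue are tagged with $k$,
for every $k$. So $c$ is linearizable iff some tagging is, and by
Proposition~\ref{prop:four} this holds iff $c$ is violation-free.

\subsection*{Conditions for Purely-Blocking Queues}

The passage from histories to implementations is already short in~\cite{CHSV15},
and we include their argument for completeness. An implementation is
\emph{completable} if each of its histories has a completion that is again one of
its histories. It is \emph{purely-blocking} if, in every reachable state, each
pending call either returns when run alone, or leaves the shared state unmodified
during its entire execution, including the steps already taken.

\begin{thm}[{\cite[Theorem~4.10 and Proposition~4.11]{CHSV15}}]
A completable queue implementation is linearizable iff its complete histories are
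violation-free. This applies in particular to purely-blocking implementations.
\end{thm}

\begin{proof}
We have just seen that a complete history is linearizable iff it is
violation-free. If the complete histories of a completable implementation are
linearizable, then each of its histories has a linearizable completion, and so is
linearizable. This proves the equivalence.

Now take an execution of a purely-blocking implementation with a pending call.
Either we can run the call alone until it returns, or we can delete its steps
without affecting the other threads. Both produce an execution with one pending
call fewer. Repeating this gives an execution whose history is a completion of
the original one, so the implementation is completable.
\end{proof}

\section{Related Work}\label{sec:related}

The results of Section~\ref{sec:cond}, apart from the two translation lemmas, are
due to Henzinger, Sezgin and Vafeiadis~\cite{HSV13} and Chakraborty et
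al.~\cite{CHSV15}. Similar necessary conditions appear in Herlihy and
Wing~\cite{HW90}. Our core of $e$ consists of the instants at which $e$ is
\emph{alive} in the terminology of~\cite{CHSV15}, and Lemma~\ref{lem:bad} is a
condensed form of their argument relating $\Bad$ to \VWit. What we replace is
their Section~3, their Lemmas~4.4 and~4.6, and the induction in their
Theorem~4.7.

Bouajjani et al.~\cite{BEEH15} derive violation patterns for queues within a
framework for inductively defined data structures. They remove a value or an
empty dequeue, linearize the rest, and show that a suitable linearization has
room for what was removed. A separate analysis turns the failure of each
inductive rule into a pattern.

The work closest to ours is on testing individual histories, which for queues
goes back to Gibbons, Bruno and Phillips~\cite{GBP02}. Abdulla et
al.~\cite{AGJKM25} use both the core and the longest stay of a value, under the
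names \emph{internal} and \emph{total segment}. They express the ordering
violation as the containment of a total segment in an internal one, as in our
Lemma~\ref{lem:ordered}. Their proof removes and reinserts a value that can be
both enqueued and dequeued first. Lee and Mathur~\cite{LM25} make the removal of
such values into a general method, which also handles empty dequeues and peek
operations. The \emph{zones} of Gibbons and Korach~\cite{GK97} are an earlier
analogue of cores for registers. These papers also give efficient algorithms and
treat other data structures, which we do not attempt.

Two further ingredients of our proof are classical. The correspondence between
queues and non-nested intervals is the basis of queue layouts of
graphs~\cite{HR92}, and Lemma~\ref{lem:sort} is a version of it with ties and
empty dequeues. The conversion of a linearization into time points, used in
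Theorem~\ref{thm:stays}, is folklore. The step that we have not seen elsewhere is
the independent choice of shortest free stays, justified by
Lemma~\ref{lem:shortest}. It takes the place of the removal and reinsertion
arguments, and it settles ordering and emptiness together.

Finally, Dodds, Haas and Kirsch~\cite{DHK15} prove a theorem in the same spirit
for stacks. Zhang, Gregersen and Tassarotti~\cite{ZGT26} have mechanized adapted
versions of the sufficiency theorems for queues and stacks in Rocq.

\section{Conclusion}\label{sec:concl}

The aspect-oriented conditions say that each element and each empty dequeue has a
free stay. Shortest free stays do not nest, and stays that do not nest describe a
run of a queue. This explains why conditions that are checked separately suffice
for a single global order.

The endpoints of the stays are linearization points, but they are computed from
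a finished history and occur only inside the proof. Someone who verifies a queue
algorithm by the method of~\cite{CHSV15} still has no need to find them.

\end{document}
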